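\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sD}{\mathcal D}
\newcommand{\sO}{\mathcal O}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\HIG}{\mathrm{HIG}}
\newcommand{\MIC}{\mathrm{MIC}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\step}[1]{\medskip\noindent{\itshape #1}}

\title[Nonabelian Hodge theory via Jordan decomposition]{Nonabelian Hodge theory in positive characteristic via Jordan decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lan, Sheng and Zuo showed that, on a smooth $W_2$-liftable variety in odd characteristic $p$, exponential twisting identifies nilpotent Higgs sheaves with nilpotent flat sheaves, both of exponent $\leq p-1$, and recovers the functors of Ogus and Vologodsky up to sign. We give a short proof. In invertible coordinates $t_i$, the operator $\nabla(t_i\partial/\partial t_i)$ has a Jordan decomposition over $\mathbb F_p$. The semisimple parts descend the sheaf along Frobenius, and the nilpotent parts form the Higgs field. Neither Cartier descent nor the Azumaya property of differential operators is assumed. The proof also covers $p=2$ and exponent $p$.
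\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth variety of dimension $r$ over a perfect field $k$ of characteristic $p>0$, and $F$ is its absolute Frobenius. We write $\sO$, $\Omega$, $T$ for $\sO_X$, $\Omega_{X/k}$, $T_{X/k}$. For an $\sO$-module $E$, the pullback $F^*E$ is generated by sections $f\otimes x$ with $f\otimes gx=fg^p\otimes x$. It carries the connection $\nabla_{\can}(\xi)=\xi\otimes1$, for $\xi\in T$.

A Higgs sheaf $(E,\theta)$ is an $\sO$-module with a linear map $\theta:E\to E\otimes\Omega$ whose contractions $\theta(\xi)$ commute. A flat sheaf $(H,\nabla)$ is an $\sO$-module with an integrable connection. Its $p$-curvature is the linear map $\psi:H\to H\otimes F^*\Omega$ whose contraction with $1\otimes\xi$ is
$$
\psi(\xi)=\nabla(\xi)^p-\nabla(\xi^p),
$$
see \cite[\S5]{Ka}. As in \cite{LSZ}, \emph{nilpotent of exponent $\leq n$} means that every product of $n$ operators $\theta(\xi)$, respectively $\psi(\xi)$, is zero. Such objects form categories $\HIG_n$ and $\MIC_n$. We do not require coherence, and we put $\iota(E,\theta)=(E,-\theta)$.

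Cartier's descent theorem \cite[Theorem 5.1]{Ka} says that $E\mapsto(F^*E,\nabla_{\can})$ is an equivalence from $\HIG_1$ to $\MIC_1$. Given a lifting of $X$ to $W_2=W_2(k)$, Ogus and Vologodsky \cite[Theorem 2.8]{OV} extended it to quasi-inverse equivalences $C^{-1}$ and $C$ between $\HIG_p$ and $\MIC_p$, by splitting an Azumaya algebra of differential operators. Lan, Sheng and Zuo \cite{LSZ} then defined explicit functors $C^{-1}_{\exp}$ and $C_{\exp}$ by gluing local models with truncated exponentials. All four definitions are recalled below. The purpose of this note is to prove the following

\begin{theorem}\label{main}
Fix a smooth lifting $\tilde X$ of $X$ to $W_2$, and let $1\leq n\leq p$.
\begin{itemize}
\item[(i)] The functor $C^{-1}_{\exp}:\HIG_n\to\MIC_n$ is well defined and is an equivalence. A Higgs sheaf is coherent if and only if its image is.
\item[(ii)] The functor $C_{\exp}:\MIC_n\to\HIG_n$ is well defined, and $\iota\circ C_{\exp}$ is a quasi-inverse of $C^{-1}_{\exp}$.
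\item[(iii)] There are natural isomorphisms $C^{-1}\cong C^{-1}_{\exp}$ and $C\cong\iota\circ C_{\exp}$.
\end{itemize}
\end{theorem}

The main theorem of \cite{LSZ} is the case of coherent sheaves with $p$ odd and $n=p-1$. The position of the sign in (iii) depends on a convention, which is explained in Remark \ref{sign}.

The proof rests on one observation. Choose local coordinates $t_i$ which are \emph{units}, and for $(H,\nabla)\in\MIC_p$ put $D_i=\nabla(t_i\partial/\partial t_i)$. Nilpotence of the $p$-curvature gives $(D_i^p-D_i)^p=0$. Thus $H$ is the sum of the generalized eigenspaces of the $D_i$, and the monomials in the $t_i$ permute these simply transitively. So $H$ is the Frobenius pullback of the generalized kernel, on which the $D_i$ act as a Higgs field.

In \cite{LSZ} the two functors are verified separately and compared separately with those of \cite{OV}. The longest step shows, by a trick of Mochizuki involving four auxiliary connections, that a twisted connection has zero $p$-curvature, so that Cartier descent applies. The logarithmic and parabolic versions \cite[Appendix]{LSYZ}, \cite{Lin} also twist first and then apply a descent theorem. Here the observation above shows directly that $C^{-1}_{\exp}$ is an equivalence, with Cartier descent as the case $n=1$. The assertions about $C_{\exp}$ then reduce to a cancellation, and the assertion about $C$ to an adjunction. Other approaches use arithmetic differential operators when Frobenius lifts \cite{GLQ,Sh}, or the de Rham stack \cite{Te}. We need neither.

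Several ingredients are borrowed. Lemma \ref{DI} is due to Deligne and Illusie \cite{DI}, and the gluing in Step 1 of \S\ref{inverse} is that of \cite{LSZ}; both are reproved here. The vector fields $t_i\partial/\partial t_i$ and the lifting $t_i\mapsto t_i^p$ are customary in the logarithmic theory, for which see \cite{Sc,LSYZ}. The $p$-curvature of the local model is known for any Frobenius lifting; see \cite[\S4.4]{Sc} and \cite[\S5.3]{Og}. For $n=1$, our projection onto the kernel is the projector in Katz's proof of Cartier descent. Decomposing under an operator $\Theta$ with $\Theta^p-\Theta$ nilpotent is familiar from the Sen operator \cite{BL}. Finally, the comparison of the inverse transforms in \S3 follows the idea of \cite[Remark 2.10]{OV} and \cite[\S3]{LSZ}. What this note contributes is the proof of Lemma \ref{key} and the reduction of the theorem to it.

Parts (i) and (ii) are proved in \S2, which is independent of \cite{OV}. Part (iii) is proved in \S3, which takes only definitions from \cite{OV}.

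\section{Exponential twisting and Jordan decomposition}

\subsection{Liftings of Frobenius}
For an open $U\subset X$, let $\tilde U$ be the corresponding open subscheme of $\tilde X$. A Frobenius lifting over $U$ is an endomorphism of $\tilde U$ which reduces to $F$ and is compatible with the Frobenius of $W_2$. Let $\{(U_\alpha,\tilde F_\alpha)\}$ be the family of \emph{all} open sets with a Frobenius lifting.

Multiplication by $p$ identifies $\sO$ with $p\sO_{\tilde X}$ and $\Omega$ with $p\Omega_{\tilde X/W_2}$. We write $p^{-1}$ for the inverse maps, and $\tilde f$ for a local lift of $f\in\sO$. Since $F$ has zero differential, the differential of $\tilde F_\alpha$ is divisible by $p$. This gives a linear map
$$
\zeta_\alpha:F^*\Omega\to\Omega,\qquad 1\otimes df\mapsto p^{-1}d(\tilde F_\alpha^*\tilde f)
$$
over $U_\alpha$, which we also view as a section of $F^*T\otimes\Omega$.

\begin{lemma}[Deligne--Illusie]\label{DI}
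The formula
$$
h_{\alpha\beta}(1\otimes df)=p^{-1}(\tilde F_\alpha^*\tilde f-\tilde F_\beta^*\tilde f)
$$
defines a section $h_{\alpha\beta}$ of $F^*T$ over $U_\alpha\cap U_\beta$, and
$$
h_{\alpha\beta}+h_{\beta\gamma}=h_{\alpha\gamma},\qquad \nabla_{\can}h_{\alpha\beta}=\zeta_\alpha-\zeta_\beta .
$$
\end{lemma}

\begin{proof}
The ring maps $\tilde F_\alpha^*$ and $\tilde F_\beta^*$ agree modulo $p$, hence on $p\sO_{\tilde X}$, and they agree on $W_2$. So the right side of the formula is an additive function $\delta(f)$ of $f$ alone, which kills $k$ and satisfies $\delta(fg)=f^p\delta(g)+g^p\delta(f)$. Such a derivation is the same as a linear form on $F^*\Omega$. Both identities are immediate on the horizontal generators $1\otimes df$.
\end{proof}

A \emph{chart} is an open $U\subset X$ with an \'etale map $(\tilde t_1,\dots,\tilde t_r):\tilde U\to\mathbb G_{m,W_2}^r$. Charts form a basis of the topology: take \'etale coordinates near a point, add $1$ to those which vanish there, and shrink. By \'etaleness, a chart has a unique Frobenius lifting $\tilde F_\tau$ with $\tilde F_\tau^*\tilde t_i=\tilde t_i^{\,p}$. It satisfies
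\begin{equation}\label{zeta}
\zeta_\tau(1\otimes d\log t_i)=d\log t_i .
\end{equation}

\subsection{Jordan decomposition}
In this subsection we work on a chart $U$. The monomials $t^a$ with $a\in\{0,\dots,p-1\}^r$ form a basis of $\sO$ over its subring $\sO^p$ of $p$-th powers. Indeed this holds on the torus, and relative Frobenius commutes with \'etale base change. Hence for every $\sO$-module $E$,
\begin{equation}\label{basis}
F^*E=\bigoplus_a\, t^a\otimes E .
\end{equation}
Let $\partial_i=t_i\partial/\partial t_i$. It acts on $t^a\sO^p$ by the scalar $a_i$, so the $\partial_i$ commute and $\partial_i^p=\partial_i$. Likewise $\partial_i\otimes1$ acts on $t^a\otimes E$ by $a_i$, so
\begin{equation}\label{horizontal}
\ker\nabla_{\can}=1\otimes E\cong E .
\end{equation}
For a Higgs field $\theta$, respectively a connection $\nabla$, put
$$
\theta_i=\theta(\partial_i),\qquad D_i=\nabla(\partial_i),\qquad \psi_i=\psi(\partial_i)=D_i^p-D_i .
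$$
As the $\partial_i$ form a basis of $T$, the exponent can be tested on the $\theta_i$, respectively the $\psi_i$. Let $\Phi(E,\theta)$ be the sheaf $F^*E$ with the connection
\begin{equation}\label{model}
D_i=\partial_i\otimes1+1\otimes\theta_i .
\end{equation}

\begin{lemma}\label{key}
For $1\leq n\leq p$, the functor $\Phi$ is an equivalence from $\HIG_n(U)$ to $\MIC_n(U)$. The $p$-curvature of $\Phi(E,\theta)$ is $-F^*\theta$.
\end{lemma}

\begin{proof}
The operators $\partial_i\otimes1$ and $1\otimes\theta_j$ all commute, so \eqref{model} is integrable. Since $\partial_i^p=\partial_i$ and $\theta_i^p=0$, we get
\begin{equation}\label{power}
D_i^p=\partial_i\otimes1,\qquad \psi_i=-1\otimes\theta_i .
\end{equation}
This gives the $p$-curvature and shows that $\Phi(E,\theta)\in\MIC_n(U)$.

Conversely, let $(H,\nabla)\in\MIC_n(U)$ and put $S_i=D_i^p$. The $S_i$ commute, and $S_i^p-S_i=\psi_i^p=0$. The polynomial $z^p-z$ splits over $\mathbb F_p$ with simple roots, so
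$$
H=\bigoplus_a H_a,\qquad H_a=\bigcap_i\ker(S_i-a_i).
$$
By the Leibniz rule $t^{-a}D_it^a=D_i+a_i$, and taking $p$-th powers gives $t^{-a}S_it^a=S_i+a_i$. Therefore multiplication by the unit $t^a$ is a bijection $H_0\to H_a$.

The $D_i$ and the multiplications by $\sO^p$ commute with one another, so they preserve $H_0$. Make $H_0$ an $\sO$-module by letting $f$ act as $f^p$. The operators
$$
\theta_i:=D_i|_{H_0}=-\psi_i|_{H_0}
$$
then form a Higgs field of exponent $\leq n$. The linear map
$$
\Phi(H_0,\theta)\to (H,\nabla),\qquad f\otimes x\mapsto fx
$$
is horizontal by the Leibniz rule. It is bijective by \eqref{basis}, because it maps $t^a\otimes H_0$ bijectively to $H_a$.

Finally, if $(H,\nabla)=\Phi(E,\theta)$, then $H_0=1\otimes E$ by \eqref{power} and \eqref{horizontal}, and $D_i$ acts on it as the given $\theta_i$. So the functor $(H,\nabla)\mapsto(H_0,\theta)$ is quasi-inverse to $\Phi$.
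\end{proof}

\subsection{Inverse Cartier}\label{inverse}
We prove Theorem \ref{main}(i). For a linear map $\phi:M\to M\otimes F^*\Omega$ and sections $v$ of $F^*T$ and $\zeta$ of $F^*T\otimes\Omega$, denote the contractions by $v(\phi):M\to M$ and $\zeta(\phi):M\to M\otimes\Omega$. Put $\exp(z)=\sum_{m<p}z^m/m!$.

\step{Description:} Let $(E,\theta)\in\HIG_n$. On the restrictions of $F^*E$ to $U_\alpha$ and to $U_\alpha\cap U_\beta$, set respectively
$$
\nabla_\alpha=\nabla_{\can}+\zeta_\alpha(F^*\theta),\qquad G_{\alpha\beta}=\exp\bigl(h_{\alpha\beta}(F^*\theta)\bigr).
$$
Then $C^{-1}_{\exp}(E,\theta)=(H,\nabla)$ is obtained by gluing the local models along the $G_{\alpha\beta}$. That is, it comes with isomorphisms
\begin{equation}\label{triv}
u_\alpha:(F^*E|_{U_\alpha},\nabla_\alpha)\xrightarrow{\ \sim\ }(H,\nabla)|_{U_\alpha},\qquad u_\alpha=u_\beta G_{\alpha\beta}.
\end{equation}
Any subfamily of liftings which covers $X$, such as the one chosen in \cite{LSZ}, yields canonically the same object.

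\step{Step 1: Gluing.} The endomorphisms $v(F^*\theta)$, $v\in F^*T$, commute, and any product of $p$ of them is zero. The derivative
$$
[\nabla_{\can}(\xi),v(F^*\theta)]=(\nabla_{\can}(\xi)v)(F^*\theta)
$$
is again such an endomorphism. So the usual addition and differentiation rules hold for $\exp$, the missing terms being products of at least $p$ of these endomorphisms. By Lemma \ref{DI}, we get $G_{\beta\gamma}G_{\alpha\beta}=G_{\alpha\gamma}$ and
$$
\nabla_\beta\circ G_{\alpha\beta}
=G_{\alpha\beta}\circ\bigl(\nabla_{\can}+(\nabla_{\can}h_{\alpha\beta}+\zeta_\beta)(F^*\theta)\bigr)
=G_{\alpha\beta}\circ\nabla_\alpha .
$$
Thus $(H,\nabla)$ exists. It is functorial in $(E,\theta)$ and compatible with restriction to open sets.

\step{Step 2: Flatness and nilpotency.} On a chart, \eqref{zeta} shows that $(F^*E,\nabla_\tau)=\Phi(E,\theta)$. Hence $(H,\nabla)\in\MIC_n$ by Lemma \ref{key}. Moreover,
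\begin{equation}\label{curv}
u_\alpha \text{ carries } -F^*\theta \text{ to the $p$-curvature } \psi .
\end{equation}
Indeed, the lemma gives this for the liftings $\tilde F_\tau$, and $G_{\alpha\tau}$ commutes with $F^*\theta$.

\step{Step 3: Equivalence.} By Lemma \ref{key}, $C^{-1}_{\exp}$ is an equivalence over every chart. Morphisms form sheaves and charts form a basis, so it is fully faithful over every open set. Given $H\in\MIC_n$, cover $X$ by charts $V_j$ and choose isomorphisms $c_j:C^{-1}_{\exp}(E_j)\to H|_{V_j}$. On overlaps, the maps $c_l^{-1}c_j$ come from unique isomorphisms $E_j\to E_l$ of Higgs sheaves, which satisfy the cocycle condition by uniqueness. The $E_j$ therefore glue to an object $E\in\HIG_n$, and the $c_j$ glue to an isomorphism $C^{-1}_{\exp}(E)\cong H$.

If $E$ is coherent, so is $F^*E$, and hence so is $H$. If $H$ is coherent, so is $F_*H$ because $F$ is finite, and $E$ is locally a direct summand of $F_*H$ by \eqref{basis}. This proves (i). \qed

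\subsection{Cartier}
We prove Theorem \ref{main}(ii).

\step{Description:} Let $(H,\nabla)\in\MIC_n$ have $p$-curvature $\psi$, and set
$$
\nabla'_\alpha=\nabla+\zeta_\alpha(\psi),\qquad J_{\alpha\beta}=\exp\bigl(h_{\alpha\beta}(\psi)\bigr).
$$
Glue the triples $(H|_{U_\alpha},\nabla'_\alpha,\psi)$ along the $J_{\alpha\beta}$ to a triple $(H',\nabla',\psi')$. Then $C_{\exp}(H,\nabla)$ is the sheaf $\ker\nabla'$, on which $f\in\sO$ acts as $f^p$, with the Higgs field $\xi\mapsto\psi'(\xi)$.

\step{Verification:} The recipe is functorial, so by (i) we may assume that $(H,\nabla)=C^{-1}_{\exp}(E,\theta)$. By \eqref{triv} and \eqref{curv},
$$
u_\alpha^{-1}\nabla'_\alpha u_\alpha=\nabla_\alpha-\zeta_\alpha(F^*\theta)=\nabla_{\can},
\qquad
J_{\alpha\beta}u_\alpha=u_\alpha G_{\alpha\beta}^{-1}=u_\beta .
$$
So $u_\alpha$ identifies the restriction of the global triple $(F^*E,\nabla_{\can},-F^*\theta)$ with $(H|_{U_\alpha},\nabla'_\alpha,\psi)$, and $J_{\alpha\beta}=u_\beta u_\alpha^{-1}$. The local triples therefore do glue, and the result is this global triple. By \eqref{horizontal}, $C_{\exp}(H,\nabla)$ is well defined and naturally isomorphic to $(E,-\theta)$. This proves (ii). \qed

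\begin{remark}
On a chart, $\nabla'_\tau(\partial_i)=D_i+\psi_i=D_i^p$. So twisting by $\zeta_\tau(\psi)$ replaces each $D_i$ by its semisimple part.
\end{remark}

\section{Comparison of the two constructions}

We first recall the definitions of \cite[\S\S1--2]{OV}. As $k$ is perfect, we may identify the Frobenius twists of $X$ and $\tilde X$ with $X$ and $\tilde X$ as schemes.

\step{Description:} The Frobenius liftings form a torsor under $F^*T$, with $\tilde F_\alpha=\tilde F_\beta+h_{\alpha\beta}$ and with the connection $\tilde F_\alpha\mapsto\zeta_\alpha$. Let $\sA$ be its algebra of polynomial functions. Taking $\tilde F_\alpha$ as origin identifies $\sA$ with $\Sym\,F^*\Omega$ over $U_\alpha$. Write $y_\omega$ for the linear function corresponding to $1\otimes\omega$. The induced connection on $\sA$ is the derivation extending $d$ with
$$
\nabla y_\omega=-\zeta_\alpha(1\otimes\omega).
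$$
For $v\in F^*T$, Taylor's formula $q(\ell+sv)=\sum_m s^m(\partial_v^{[m]}q)(\ell)$ defines operators $\partial_v^{[m]}$ on $\sA$.

Let $\sB=\sHom_{\sO}(\sA,\sO)$, with the dual connection. Let $\hat\Gamma$ be the completed divided power algebra of $T$. Then $F^*\hat\Gamma$ acts on $\sB$ by
\begin{equation}\label{action}
v^{[m]}b=(-1)^m\,b\circ\partial_v^{[m]} .
\end{equation}
The sign is the one for which $T$ acts by the $p$-curvature of $\sB$. Indeed, on a chart $\sA=\sO[y_1,\dots,y_r]$ with $y_i=y_{d\log t_i}$ and $D_i=\partial_i-\partial/\partial y_i$. So $\psi_i$ is $\partial/\partial y_i$ on $\sA$, and minus its transpose on $\sB$.

Thus $\sB$ is a module over $\sD^\gamma=\sD\otimes_{\Sym\,T}\hat\Gamma$. Here $\sD$ is the ring of crystalline differential operators, and $\Sym\,T$ maps to its centre by the $p$-curvature. Since
$$
\hat\Gamma/\hat\Gamma_{\geq n}=\Sym\,T/\Sym^{\geq n}\,T\qquad(n\leq p),
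$$
the categories $\HIG_n$ and $\MIC_n$ are those of $\hat\Gamma$-modules, respectively $\sD^\gamma$-modules, killed by $\hat\Gamma_{\geq n}$. The functors of Ogus and Vologodsky are
$$
C^{-1}(E)=\sB\otimes_{\hat\Gamma}\iota E,\qquad C(H)=\iota\,\sHom_{\sD^\gamma}(\sB,H).
$$
We now prove Theorem \ref{main}(iii).

\step{Step 1: The inverse transforms agree.} Let $e_\alpha\in\sB(U_\alpha)$ be evaluation at $\tilde F_\alpha$. It is a basis of $\sB|_{U_\alpha}$ over $F^*\hat\Gamma$, by the duality between divided and symmetric powers. We have
\begin{equation}\label{eval}
e_\alpha=\sum_{m\geq0}(-h_{\alpha\beta})^{[m]}e_\beta,\qquad \nabla e_\alpha=-\zeta_\alpha\, e_\alpha .
\end{equation}
The first identity is Taylor's formula. In the second, both sides send $y_\omega$ to $\zeta_\alpha(1\otimes\omega)$, and both kill $1$ and all products of two or more $y_\omega$.

Since $e_\alpha$ is a basis, the map
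$$
w_\alpha:F^*E|_{U_\alpha}\to C^{-1}(E)|_{U_\alpha},\qquad f\otimes x\mapsto fe_\alpha\otimes x
$$
is an isomorphism. Because of $\iota$, the action of $-v\in F^*T$ on the factor $\sB$ corresponds under $w_\alpha$ to $v(F^*\theta)$. So \eqref{eval} becomes
$$
w_\alpha=w_\beta G_{\alpha\beta},\qquad \nabla\circ w_\alpha=w_\alpha\circ\nabla_\alpha .
$$
By \eqref{triv}, the maps $w_\alpha u_\alpha^{-1}$ glue to a natural isomorphism $C^{-1}_{\exp}\cong C^{-1}$.

\step{Step 2: The direct transforms agree.} Let $H\in\MIC_n$. As $\hat\Gamma_{\geq n}$ is central and kills $H$, we have $C(H)\in\HIG_n$. The tensor--Hom adjunction gives, naturally in $E\in\HIG_n$ and $H$,
$$
\Hom_{\MIC_n}(C^{-1}E,H)=\Hom_{\HIG_n}(E,CH).
$$
By Step 1, $C$ is thus right adjoint to the equivalence $C^{-1}_{\exp}$. By (ii), so is $\iota\circ C_{\exp}$. Uniqueness of adjoints gives $C\cong\iota\circ C_{\exp}$, and Theorem \ref{main} is proved. \qed

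\begin{remark}\label{sign}
By (ii), the composite $C_{\exp}\circ C^{-1}_{\exp}$ is $\iota$, so a sign has to appear in one of the two comparisons. It comes from the minus sign in \eqref{curv}, which is omitted in \cite[\S2.2, Step 4]{LSZ}. Suppose that the $\hat\Gamma$-module structure on $\sB$ used to form the tensor product and the Higgs field is taken without the factor $(-1)^m$ of \eqref{action}. Then $C^{-1}$ and $C$ are replaced by $C^{-1}\circ\iota$ and $\iota\circ C$. By (iii), the inverse transform of $(E,\theta)$ is then $C^{-1}_{\exp}(E,-\theta)$, which is the formula of \cite[\S3]{LSZ}, and the direct transform is $C_{\exp}$.
\end{remark}

\end{document}
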